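# The kernel of the K-theoretic Kirwan map by Mayer–Vietoris

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harada and Landweber showed that the integral K-theory of an abelian symplectic quotient $M/\!/T$ is the quotient of $K_T^*(M)$ by the classes vanishing over finitely many explicit half-spaces. We give a short proof of the full theorem, including surjectivity and the noncompact case. The kernel formula follows from surjectivity over polytopes by one Mayer–Vietoris sequence and elementary convexity. The proof uses neither Kirwan's Morse theory for degenerate functions nor injectivity of restriction to the fixed points.

## 1. Introduction

Let a compact torus $T$ act on a symplectic manifold $(M,\omega)$ with invariant moment map $\mu$. Identify $\mathfrak t^*$ with $\mathfrak t$ by an inner product, and write $\mu^\xi=\langle\mu,\xi\rangle$. We assume throughout that

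> some component $\mu^\eta$ is proper and bounded below, and $M^T$ has finitely many connected components.

In particular $\mu$ is proper. Put
$$Z=\mu\big(\operatorname{Crit}|\mu|^2\big),\qquad M_\xi=\{\mu^\xi\le 0\},$$
$$\mathcal K_\xi=\{\alpha\in K_T^*(M):\alpha|_{M_\xi}=0\},\qquad \mathcal K=\sum_{\xi\in Z}\mathcal K_\xi .$$
We will see that $Z$ is finite. It is therefore the set of values $\mu(C)$ on the connected components $C$ of $\operatorname{Crit}|\mu|^2$, which is how [HL2] defines it.

**Theorem** (Harada–Landweber [HL2, Theorem 1.1]). *Suppose that $T$ acts freely on $\mu^{-1}(0)$. Let $\kappa:K_T^*(M)\to K_T^*(\mu^{-1}(0))=K^*(M/\!/T)$ be the restriction map. Then the sequence*
$$0\to\mathcal K\to K_T^*(M)\xrightarrow{\ \kappa\ }K^*(M/\!/T)\to 0$$
*is exact.*

### Previous proofs

In rational cohomology, surjectivity is due to Kirwan [K] and the description of the kernel to Tolman and Weitsman [TW]. The proof in [HL2] carries their argument over to K-theory, and it is the only proof of the Theorem that I know of. It has four ingredients:

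1. Kirwan's Morse theory for minimally degenerate functions, applied to $|\mu|^2$ and to shifted functions $|\mu+\lambda\xi|^2$. Their critical sets can be singular; see [K] and [HK] for this theory.
2. The K-theoretic surjectivity theorem [HL1], which rests on the same theory.
3. Injectivity of $K_T^*(M)\to K_T^*(M^T)$, whose proof in [HL2] invokes the noncompact convexity theorem [LMTW].
4. An induction over the critical sets, which corrects a class by matching the Euler classes of two different functions.

Tolman and Weitsman remark that for a *circle* there is a simple Mayer–Vietoris proof. They use the Morse-theoretic one because it generalizes to higher rank [TW, §3]. Proofs from the residue formula are known for circles [J] and for isolated fixed points [JM], but these concern cohomology in characteristic zero.

### What is new

We show that Mayer–Vietoris works in every rank. For $P\subset\mathfrak t$, put
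$$I(P)=\ker\big(K_T^*(M)\to K_T^*(\mu^{-1}(P))\big).$$
For a polytope $P$ and a vector $v$, we prove
$$I(P)=I(P+[0,v])+I(P+[0,-v]).$$
So if $I(P)\not\subset\mathcal K$, the same is true after stretching $P$ in one of the two directions $\pm v$. Stretching as far as possible produces a half-space, and this is how half-spaces enter the Theorem.

None of the ingredients 1–4 is used. About $|\mu|^2$ we need no local analysis, only that it decreases along its negative gradient flow.

We prove the required surjectivity by ordinary Morse–Bott theory, using known ideas. These are imposing one equation at a time ([G], [BL]; see also [GHH, Lemma 2.2]), the Atiyah–Bott Euler class argument ([AB]; in K-theory, [VV] and [HL1]), and the auxiliary space used in symplectic cutting ([L], [LMTW]).

## 2. Standard facts

As in [HL2], $K_G^*$ denotes representable equivariant K-theory, which agrees with the vector bundle theory on compact spaces [AS]. We use homotopy invariance, the exact sequence of a pair, and the following facts. Here $G$ is a compact torus. For the first three, see [S, §§2–3].

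* **Mayer–Vietoris.** If a compact $G$-space is the union of two closed invariant subsets, then classes on them that agree on the intersection are restrictions of a class on the union.
* **Continuity.** For a decreasing sequence of compact $G$-spaces, $K_G^*(\bigcap X_n)=\varinjlim K_G^*(X_n)$.
* **Thom isomorphism.** For a complex $G$-bundle $E$ over a compact space $C$, we have $K_G^*(DE,SE)\cong K_G^*(C)$. Restriction to the zero section becomes multiplication by $e(E)=\sum(-1)^i\Lambda^iE$.
* **Morse–Bott theory** [W]. Let $g\ge0$ be a smooth proper invariant function. Its sublevel sets change only by equivariant deformation retractions until a critical value is crossed. If $g$ is Morse–Bott, crossing a critical value attaches, up to equivariant homotopy, the disc bundles of the negative normal bundles.

We write $X^\zeta$ for the zero set of the vector field generated by $\zeta\in\mathfrak g$ on a $G$-manifold $X$. Its components are closed invariant submanifolds. In a Hamiltonian $G$-manifold they are symplectic, and $X^\zeta$ is the critical set of the $\zeta$-component of the moment map.

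A *polytope* is the convex hull of a nonempty finite set. It may have any dimension.

## 3. Proof of the Theorem

We use two statements, which are proved in §4 and §5 independently of this section.

**Proposition A.** *For every polytope $P\subset\mathfrak t$, the restriction $K_T^*(M)\to K_T^*(\mu^{-1}(P))$ is onto.*

**Proposition B.** *The set $Z$ is finite. If $H$ is $\mathfrak t$ or an open half-space, then $I(H)=I(P)$ for some compact $P\subset H$.*

Proposition A with $P=\{0\}$ says that $\kappa$ is onto. Each $M_\xi$ contains $\mu^{-1}(0)$, so $\mathcal K\subset I(\{0\})=\ker\kappa$. It remains to prove the reverse inclusion.

Call a compact set $P\subset\mathfrak t$ **good** if $I(P)\subset\mathcal K$. A compact set containing a good set is good. We must show that $\{0\}$ is good.

Call a nonempty open convex set **bad** if it contains no good set. Since $I(\mathfrak t)=0$, Proposition B shows that a good set exists, so $\mathfrak t$ is not bad.

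**Step 1.** *If $P$ is a polytope, $v\in\mathfrak t$, and $P_\pm=P+[0,\pm v]$, then $I(P)=I(P_+)+I(P_-)$.*

The union $P_+\cup P_-=P+[-v,v]$ is a polytope. The intersection $P_+\cap P_-$ is $P$, because a point $p+sv=p'-tv$ with $s,t\ge0$ lies on the segment $[p,p']$.

Let $\alpha\in I(P)$. By Mayer–Vietoris, the class $\alpha$ on $\mu^{-1}(P_+)$ and the class $0$ on $\mu^{-1}(P_-)$ glue to a class on the union. By Proposition A this extends to some $\beta\in K_T^*(M)$. Then $\alpha-\beta\in I(P_+)$ and $\beta\in I(P_-)$. The other inclusion is clear.

**Step 2.** *Every bad set lies in a bad open half-space.*

The union of a chain of bad sets is bad, since each compact subset of the union lies in one member. By Zorn's lemma, it suffices to show that a maximal bad set $U$ is a half-space.

Fix $v\in\mathfrak t$, and suppose that both open convex sets $U_\pm=U+[0,\pm v]$ contain good sets $Y_\pm$. As $P$ runs over the polytopes in $U$, the sets $\operatorname{int}P+[0,\pm v]$ form a directed open cover of $U_\pm$. So a single polytope $P\subset U$ satisfies $Y_+\subset P_+$ and $Y_-\subset P_-$. By Step 1, $P$ is good, which is impossible. Hence one of $U_\pm$ is bad, and by maximality it equals $U$. Thus
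$$U+v\subset U\quad\text{or}\quad U-v\subset U,\qquad\text{for every }v\in\mathfrak t. \tag{$*$}$$

Since $U$ is convex and is not $\mathfrak t$, there is a unit vector $u$ with $s=\sup_{y\in U}\langle y,u\rangle<\infty$. Given $y$ with $\langle y,u\rangle<s$, choose $y'\in U$ with $\langle y',u\rangle>\langle y,u\rangle$, and put $v=y'-y$. The supremum of $\langle\cdot,u\rangle$ on $U+v$ exceeds $s$, so $(*)$ gives $y=y'-v\in U$. Therefore $U=\{y:\langle y,u\rangle<s\}$.

**Step 3.** *The set $\{0\}$ is good.*

Let $B_r$ be the closed ball of radius $r$ about $0$, and put
$$c=\inf\{r\ge0: B_r\text{ is good}\}<\infty.$$
By continuity, $I(B_c)=\bigcup_{r>c}I(B_r)$, so $B_c$ is good.

Suppose that $c>0$. The interior of $B_c$ is bad. By Step 2 it lies in a bad half-space $\{\langle y,u\rangle<s\}$ with $|u|=1$, and necessarily $s\ge c$. Put $\xi=cu$. Then the tangent half-space
$$H=\{y:\langle y,\xi\rangle<|\xi|^2\}$$
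is bad, and it contains $B_c\setminus\{\xi\}$. We obtain a contradiction by finding a good set in $H$.

*Case $\xi\in Z$.* Since $M_\xi\subset\mu^{-1}(H)$, we have $I(H)\subset\mathcal K_\xi\subset\mathcal K$. Proposition B gives a good subset of $H$.

*Case $\xi\notin Z$.* Let $\psi_t$ be the negative gradient flow of $|\mu|^2$ for an invariant metric. For all $t\ge0$ it is defined on the compact set $X=\mu^{-1}(B_c)$ and maps $X$ into itself. Put $Y=\mu(\psi_1(X))\subset B_c$.

If $\mu(\psi_1(x))=\xi$ for some $x\in X$, then $|\mu|^2$ has not decreased along this trajectory. So $\psi_1(x)$ is critical, contrary to $\xi\notin Z$. Hence $Y$ is a compact subset of $H$.

The inclusion $X\to M$ is equivariantly homotopic to $\psi_1$, which factors through $\mu^{-1}(Y)$. Thus $I(Y)\subset I(B_c)\subset\mathcal K$, and $Y$ is good.

Both cases are impossible, so $c=0$ and $B_0=\{0\}$ is good. ∎

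## 4. Surjectivity over polytopes

**Lemma.** *Let $G$ be a compact torus and $N$ a Hamiltonian $G$-manifold with moment map $\Phi$. Let $h=(h_1,\dots,h_k)$ consist of components of $\Phi$ whose sum is proper. Then $K_G^*(N)\to K_G^*(h^{-1}(c))$ is onto for almost every $c\in\mathbb R^k$.*

*Proof.* Replacing $h_1$ by the sum is an invertible linear change, so we may assume that $h_1$ is proper. By Sard's theorem, for almost every $c$, each $(c_1,\dots,c_j)$ is a regular value of $(h_1,\dots,h_j)$. Fix such a $c$ and an index $j$, and put
$$X=\{h_i=c_i\text{ for all } i<j\},\qquad f=h_j|_X-c_j.$$
Then $X$ is a $G$-manifold, $f$ is proper, and $0$ is a regular value of $f$. It suffices to show that $K_G^*(X)\to K_G^*(f^{-1}(0))$ is onto.

*The function $f$ is Morse–Bott.* Let $x$ be a critical point. By Lagrange multipliers, some component $\Phi^\zeta=h_j-\sum_{i<j}\lambda_ih_i$ is critical at $x$ as a function on $N$. On $X$ it differs from $f$ by a constant, so $x\in X^\zeta\subset\operatorname{Crit}f$.

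At any $y\in X^\zeta$, let $L$ be the linearized action of $\zeta$ on $T_yN$. It is skew-adjoint for an invariant metric, so $T_yN=\ker L\oplus\operatorname{im}L$. The Hessian of $\Phi^\zeta$ is $\pm\omega(L\,\cdot,\cdot)$. Its null space is $\ker L$, so it is nondegenerate on $\operatorname{im}L$. Invariance gives $dh_i\circ L=0$, so $\operatorname{im}L$ lies in $T_yX$ and is a complement there to $T_yX^\zeta$. Hence the component $C$ of $X^\zeta$ through $x$ is a nondegenerate critical manifold of $f$. It is compact because $f$ is proper.

It follows that $f^2$ is Morse–Bott too. Its critical set consists of $f^{-1}(0)$ and these manifolds $C$.

*The Euler classes are not zero divisors.* Let $E$ be the negative normal bundle of $f^2$ along such a $C$. If $E=0$, then $e(E)=1$. Otherwise, the torus $\overline{\exp\mathbb R\zeta}$ fixes $C$ and fixes no nonzero vector of $E$. It has finitely many weights on $E$, so some circle $S$ in it has the same two properties. Give $E$ the complex structure for which all weights of $S$ are positive. This structure is $G$-invariant because $G$ commutes with $S$.

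Write $G=G'\times S$. Decomposing bundles by $S$-weight gives $K_G^*(C)=K_{G'}^*(C)[q,q^{-1}]$, and
$$e(E)=1+(\text{terms of positive degree in }q).$$
Multiplication by $e(E)$ preserves the lowest nonzero coefficient of a Laurent polynomial, so it is injective.

*Extension.* Exhaust $X$ by regular sublevel sets $X_0\subset X_1\subset\cdots$ of $f^2$, such that $X_0$ deformation retracts onto $f^{-1}(0)$ and each step crosses at most one critical value. Summing over the critical manifolds crossed in one step, the composite
$$\bigoplus_C K_G^*(C)\cong K_G^*(X_{m+1},X_m)\to K_G^*(X_{m+1})\to\bigoplus_C K_G^*(C)$$
is multiplication by the Euler classes. So the first arrow is injective in both degrees, and by exactness $K_G^*(X_{m+1})\to K_G^*(X_m)$ is onto.

A class on $f^{-1}(0)$ therefore extends successively to all the $X_m$. By equivariant homotopy extension, the representing maps can be chosen to extend one another. Together they define a class on $X$. ∎

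**Proof of Proposition A.** Write $P=P_b$, where
$$P_c=\{y:\langle y,\xi_i\rangle\le c_i\text{ for } i=1,\dots,k\}.$$
Since $P$ is bounded, we can add one redundant inequality to arrange that $\sum\xi_i=\eta$. Let $G=T\times U(1)^k$ act on $N=M\times\mathbb C^k$ by the product action. The functions
$$h_i(x,z)=\mu^{\xi_i}(x)+|z_i|^2$$
are components of its moment map, and their sum $\mu^\eta(x)+|z|^2$ is proper.

As $c$ decreases to $b$, the polytopes $P_c$ decrease to $P$. By continuity, a given class on $\mu^{-1}(P)$ extends to a class $\alpha$ on $\mu^{-1}(P_c)$ whenever all the $c_i-b_i$ are positive and small enough. Choose such a $c$ for which the conclusion of the Lemma holds.

Let $\pi:h^{-1}(c)\to\mu^{-1}(P_c)$ be the projection, and regard $\pi^*\alpha$ as a $G$-equivariant class through $G\to T$. By the Lemma it extends to some $\beta\in K_G^*(N)$. Now restrict the group to $T$. The map $\pi$ has the continuous $T$-equivariant section
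$$\sigma(x)=\Big(x,\sqrt{c_1-\mu^{\xi_1}(x)},\dots,\sqrt{c_k-\mu^{\xi_k}(x)}\Big),$$
so $\sigma^*\beta=\alpha$. As a map into $N$, $\sigma$ is $T$-homotopic to $x\mapsto(x,0)$. Hence $\beta|_{M\times\{0\}}\in K_T^*(M)$ extends $\alpha$. ∎

## 5. Finiteness

**Proof of Proposition B.** If $H=\mathfrak t$, put $\phi(y)=|y|^2$. If $H=\{\langle y,u\rangle<s\}$, put
$$\phi(y)=|y|^2+\frac1{s-\langle y,u\rangle}.$$
In both cases $\phi:H\to[0,\infty)$ is proper and strictly convex, and $g=\phi\circ\mu$ is proper on $\mu^{-1}(H)$.

It suffices to show that $\mu(\operatorname{Crit}g)$ is finite. For $H=\mathfrak t$ this set is $Z$. In both cases, its finiteness implies that $\mu^{-1}(H)$ equivariantly deformation retracts onto $\{g\le R\}$ for large $R$, so we can take $P=\{\phi\le R\}$.

Let $x$ be a critical point of $g$, and put $\zeta=\nabla\phi(\mu(x))$. Then $d\mu^\zeta_x=0$. Let $F$ be the component of $M^\zeta$ through $x$.

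This component contains a $T$-fixed point. Indeed, the minimum set of $\mu^\eta|_F$ is nonempty and compact. It is a union of components of $F^\eta$, hence an invariant symplectic submanifold. Choose $\theta$ generating a dense subgroup of $T$. A minimum point $p$ of $\mu^\theta$ on this submanifold is fixed by $\theta$, and therefore by $T$.

Let $V\subset\mathfrak t$ be the span of the weights of $T_pF$. Since $F$ is connected, an element of $\mathfrak t$ acts trivially on $F$ exactly when it acts trivially on $T_pF$, that is, when it lies in $V^\perp$. In particular $\zeta\in V^\perp$. Also $\mu^\xi$ is constant on $F$ for every $\xi\in V^\perp$, so $\mu(x)$ lies in the affine space $A=\mu(p)+V$.

Thus $\mu(x)$ is a critical point of $\phi|_{A\cap H}$, and by strict convexity it is the only one. Finally, $\mu(p)$ and the weights of $T_pM$ are constant on each of the finitely many components of $M^T$. So only finitely many spaces $A$ occur. ∎

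**Remark.** Freeness was used only to identify $K_T^*(\mu^{-1}(0))$ with $K^*(M/\!/T)$. The proof therefore gives $K_T^*(\mu^{-1}(0))\cong K_T^*(M)/\mathcal K$ even when $0$ is a singular value.
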